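\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{font=\normalfont,label=(\roman*)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\linspan}{span}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\ox}{\otimes}
\newcommand{\ol}{\overline}

\title{Strong shift equivalence and in-splits via representations}
\author{Claude}
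\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that strong shift equivalent regular $C^*$-correspondences have gauge-equivariantly Morita equivalent Cuntz--Pimsner algebras. The proof applies directly to an arbitrary chain of elementary equivalences, whose intermediate terms need not be regular. We also give a short proof of the theorem of Brix, Mundey, and Rennie that an in-split yields a gauge-equivariant $*$-isomorphism, which preserves diagonals in the case of topological graphs. Both proofs compare representations, and use nothing about Cuntz--Pimsner algebras beyond their universal property.
\end{abstract}

\maketitle

\section{Introduction}

This note simplifies the proofs of the two principal theorems on Cuntz--Pimsner algebras in the paper of Brix, Mundey, and Rennie \cite{BMR}. The first says that a strong shift equivalence between regular correspondences gives a gauge-equivariant Morita equivalence \cite[Theorem~3.5]{BMR}. The second says that an in-split of a possibly non-regular correspondence gives a gauge-equivariant $*$-isomorphism \cite[Theorem~4.24]{BMR}, which is diagonal-preserving for topological graphs \cite[Proposition~4.33]{BMR}. We prove these statements in full, and without countability assumptions.

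Both theorems have their origin in symbolic dynamics. Williams \cite{Williams} classified shifts of finite type by the equivalence relation on nonnegative integer matrices generated by $\mathsf{RS}\sim\mathsf{SR}$, with state splittings as the basic examples. Cuntz and Krieger \cite{CK} showed that their algebras respect this relation up to Morita equivalence. Muhly, Pask, and Tomforde \cite{MPT} carried the relation, and the Morita equivalence, over to correspondences and the algebras of Pimsner \cite{Pimsner} and Katsura \cite{Kat}.

For an elementary equivalence $X\cong R\ox S$, $Y\cong S\ox R$, the proofs in \cite{MPT,BMR} realise $\cO_X$ and $\cO_Y$ as complementary full corners in $\cO_{S\oplus R}$, with the help of the gauge-invariant uniqueness theorem. The proof closest to ours is that of Ery\"uzl\"u \cite[Section~6]{Ery}. She builds a category whose morphisms are classes of regular correspondences $R$ equipped with unitaries $X\ox R\to R\ox Y$, builds a functor sending such a morphism to $R\ox\cO_Y$, and obtains the gauge-equivariant Morita equivalence from this functor. A related bicategorical construction is due to Meyer and Sehnem \cite{MS}. The proofs in \cite{MPT,BMR,Ery} need regularity at each step, whereas a chain joining two regular correspondences may pass through non-regular ones. They are completed by a theorem of Bilich, Dor-On, and Ruiz \cite[Theorem~4.15]{BDR}, which replaces the given chain by a regular one; see \cite[Remark~3.7]{BMR}.

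We use an invariant that makes sense at every term of the chain. Call a module $H$ with a unitary $X\ox H\to H$ a \emph{fixed point} of $X$. For any $R$ and $S$, the correspondences $R\ox S$ and $S\ox R$ have the same fixed points up to isomorphism, and the identity that proves this is a tautology. For regular $X$, the fixed points are the representations of $\cO_X$ on Hilbert modules. We need this second fact only at the two ends of the chain. So there is no regularisation, no uniqueness theorem, no corner to identify, and no functoriality theorem for Cuntz--Pimsner algebras to establish.

The ingredients have precedents, and our contribution is to combine them. The description of representations as fixed points is due to Albandik and Meyer \cite{AM1,AM2}. The passage between fixed points of the two composites of a pair of functors is the \emph{rolling rule} of categorical fixed point theory \cite{Freyd,BBGW}, and Smith \cite{Smith} used a similar device for graded modules over path algebras. For a single step, the bimodule we obtain is Ery\"uzl\"u's, and like her we recognise imprimitivity bimodules by their invertibility \cite[Lemma~2.4]{EKQR}. All three ingredients are proved below.

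For in-splits, the argument in \cite{BMR} verifies covariance using tensor products of frames, gets injectivity from the uniqueness theorem, and gets surjectivity from a formula expressing the new generators in terms of the old. We take that formula as the definition of the inverse map. Neither frames nor the uniqueness theorem are then required.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sse} treats strong shift equivalence. Section~\ref{sec:insplit}, which is independent of Section~\ref{sec:sse}, treats in-splits and diagonals.

\section{Correspondences and their algebras}\label{sec:prelim}

Our notation is mostly that of \cite{BMR}. The basic facts recalled here can be found in \cite{Lance,Kat}.

\subsection{Modules and representations}

For a right Hilbert $B$-module $X$, write $\End_B(X)$ for the adjointable operators and $\End^0_B(X)$ for the compact operators, the closed span of the maps $\Theta_{x,y}\colon z\mapsto x\cdot(y\mid z)_B$. A \emph{correspondence} ${}_AX_B$ is such a module with a $*$-homomorphism $\phi_X\colon A\to\End_B(X)$. It is \emph{nondegenerate} if $\phi_X(A)X$ spans a dense subspace, and \emph{regular} if $\phi_X$ is injective with values in $\End_B^0(X)$. Neither property is assumed unless stated. An \emph{isomorphism} of $A$--$B$-correspondences is a unitary intertwining the left actions. We suppress the associativity isomorphisms of the interior tensor product.

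Given a Hilbert $A$-module $X$ and a correspondence ${}_AH_D$, each $x\in X$ defines an adjointable map $L_x\colon H\to X\ox_AH$, $h\mapsto x\ox h$, and
\begin{equation}\label{eq:creation}
L_x^*L_y=\phi_H((x\mid y)_A),\qquad L_xL_y^*=\Theta_{x,y}\ox\Id_H,\qquad (T\ox\Id_H)L_x=L_{Tx}
\end{equation}
for $T\in\End_A(X)$. The first and third identities show that $T\mapsto T\ox\Id_H$ is injective whenever $\phi_H$ is.

A \emph{representation} of ${}_AX_A$ in a $C^*$-algebra $C$ is a $*$-homomorphism $\pi\colon A\to C$ together with a linear map $t\colon X\to C$ such that $t(x)^*t(y)=\pi((x\mid y)_A)$ and $\pi(a)t(x)=t(\phi_X(a)x)$. It follows that $t(x)\pi(a)=t(x\cdot a)$. There is a $*$-homomorphism $t^{(1)}\colon\End^0_A(X)\to C$ with $t^{(1)}(\Theta_{x,y})=t(x)t(y)^*$, and a check on rank-one operators gives
\begin{equation}\label{eq:t1}
\pi(a)t^{(1)}(T)=t^{(1)}(\phi_X(a)T),\qquad t^{(1)}(T)t(x)=t(Tx).
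\end{equation}
The \emph{covariance ideal} of a left action $\psi\colon B\to\End_A(X)$ is $J_\psi=\psi^{-1}(\End_A^0(X))\cap\ker(\psi)^\perp$. A representation is \emph{covariant} if $\pi=t^{(1)}\circ\phi_X$ on $J_{\phi_X}$. Note that $J_{\phi_X}=A$ when $X$ is regular. The \emph{Cuntz--Pimsner algebra} $\cO_X$ is generated by a universal covariant representation $(\iota_A,\iota_X)$. Its \emph{gauge action} is determined by $\gamma^X_z(\iota_A(a))=\iota_A(a)$ and $\gamma^X_z(\iota_X(x))=z\iota_X(x)$ for $z\in\bT$.

\subsection{Morita equivalence}

A correspondence ${}_CM_D$ is an \emph{imprimitivity bimodule} if it is full and $\phi_M$ is an isomorphism onto $\End^0_D(M)$. Given a circle action $\delta$ on $D$, a \emph{$\delta$-action} on a Hilbert $D$-module is a strongly continuous action $U$ of $\bT$ by linear isometries with
\[
U_z(m\cdot d)=U_z(m)\cdot\delta_z(d),\qquad (U_zm\mid U_zm')_D=\delta_z((m\mid m')_D).
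\]
Following Combes \cite{Combes}, $\cO_X$ and $\cO_Y$ are \emph{gauge-equivariantly Morita equivalent} if some $\cO_X$--$\cO_Y$-imprimitivity bimodule carries a $\gamma^Y$-action $U$ such that
\begin{equation}\label{eq:equivariant}
U_z(c\cdot m)=\gamma_z^X(c)\cdot U_z(m)\qquad\text{for all } c\in\cO_X.
\end{equation}
The left inner product is then equivariant too, since $U_z\Theta_{m,m'}U_z^{-1}=\Theta_{U_zm,U_zm'}$.

\begin{lemma}[{\cite[Lemma~2.4]{EKQR}}]\label{lem:invertible}
Let ${}_CM_D$ and ${}_DN_C$ be nondegenerate correspondences with $M\ox_DN\cong C$ and $N\ox_CM\cong D$. Then $M$ is an imprimitivity bimodule.
\end{lemma}

\begin{proof}
Since $N\ox_CM$ is full and has injective left action, $M$ is full and $\phi_N$ is injective. Hence $T\mapsto T\ox\Id_N$ embeds $\End_D(M)$ in $\End_C(M\ox_DN)\cong\Mult(C)$, and it sends $\phi_M(c)$ to $c$. Let $K$ be the image of $\End_D^0(M)$; we must show that $K=C$. Nondegeneracy of $M$ gives $\ol{\linspan}\,CK=K$. The compact operators act nondegenerately on $M$, hence on $M\ox_DN\cong C$, so $\ol{\linspan}\,KC=C$. Taking adjoints gives $K=C$.
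\end{proof}

\section{Strong shift equivalence}\label{sec:sse}

\begin{defn}[{\cite{MPT}}]
An \emph{elementary strong shift equivalence} between ${}_AX_A$ and ${}_BY_B$ is a pair of correspondences ${}_AR_B$ and ${}_BS_A$ with $X\cong R\ox_BS$ and $Y\cong S\ox_AR$. A \emph{strong shift equivalence} is a finite chain of elementary ones.
\end{defn}

Nothing changes if the two isomorphisms may act by automorphisms on $A$ and $B$, as these can be absorbed into $R$ and $S$. The objects that we transport along a chain are the following.

\begin{defn}
A \emph{fixed point} of ${}_AX_A$, with coefficients in a $C^*$-algebra $D$, is a correspondence ${}_AH_D$ together with an isomorphism $u\colon X\ox_AH\to H$. An \emph{isomorphism} of fixed points $(H,u)\to(H',u')$ is an isomorphism of correspondences $w\colon H\to H'$ such that
\begin{equation}\label{eq:iso}
w\circ u=u'\circ(\Id_X\ox w).
\end{equation}
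If $D$ carries a circle action $\delta$, then a \emph{gauge action} on $(H,u)$ is a $\delta$-action $U$ on $H$ that commutes with $\phi_H(A)$ and satisfies
\begin{equation}\label{eq:gauge}
U_z\circ u=z\,u\circ(\Id_X\ox U_z)\qquad\text{for all }z\in\bT.
\end{equation}
\end{defn}

To make sense of \eqref{eq:gauge}, let $W$ be any Hilbert $A$-module. As $U$ commutes with $\phi_H(A)$, we have $(x\ox U_zh\mid x'\ox U_zh')_D=\delta_z((x\ox h\mid x'\ox h')_D)$ for $x,x'\in W$. So $\Id_W\ox U$ is a well-defined $\delta$-action on $W\ox_AH$, and it commutes with $\End_A(W)\ox\Id_H$.

Fixed points can be tensored on the right: if ${}_DZ_{D'}$ is a correspondence, then $(H\ox_DZ,u\ox\Id_Z)$ is again a fixed point. We often drop $u$ from the notation.

\begin{lemma}[{cf.\ \cite{AM1,AM2}}]\label{lem:fixed}
Let ${}_AX_A$ be regular. The formulae
\begin{equation}\label{eq:dictionary}
\iota_A(a)\cdot h=\phi_H(a)h,\qquad \iota_X(x)\cdot h=u(x\ox h)
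\end{equation}
identify fixed points of $X$ with coefficients in $D$ with nondegenerate $\cO_X$--$D$-correspondences. The identification respects isomorphisms and tensoring on the right, and the gauge actions are exactly the $\delta$-actions satisfying \eqref{eq:equivariant}.
\end{lemma}

\begin{proof}
Given a fixed point $(H,u)$, put $t(x)=uL_x$. By \eqref{eq:creation}, the pair $(\phi_H,t)$ is a representation of $X$ in $\End_D(H)$ with $t^{(1)}(T)=u(T\ox\Id_H)u^*$. It is covariant because $u$ intertwines the left actions. So $\cO_X$ acts on $H$ by \eqref{eq:dictionary}, and the action is nondegenerate because $u$ is surjective.

Conversely, let $\cO_X$ act nondegenerately on $H$. Then \eqref{eq:dictionary} defines $\phi_H$ and an $A$--$D$-bimodule map $u$ that preserves inner products. Its range is $H_0=\ol{\linspan}\,\iota_X(X)H$. Covariance and regularity give $\iota_A(A)\subseteq\ol{\linspan}\,\iota_X(X)\iota_X(X)^*$, so $\iota_A(A)H\subseteq H_0$. If $(e_\lambda)$ is an approximate identity for $A$, then $\iota_X(x)^*=\lim_\lambda\iota_A(e_\lambda)\iota_X(x)^*$, so $\iota_X(X)^*H\subseteq H_0$ as well. Thus $\cO_XH\subseteq H_0$, and $u$ is unitary.

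The two constructions are mutually inverse, and they commute with tensoring on the right, by \eqref{eq:dictionary}. Evaluated at $x\ox h$, conditions \eqref{eq:iso} and \eqref{eq:gauge} read
\[
w(\iota_X(x)\cdot h)=\iota_X(x)\cdot wh\qquad\text{and}\qquad U_z(\iota_X(x)\cdot h)=z\iota_X(x)\cdot U_zh.
\]
Conjugation by $w$ or $U_z$ is a $*$-isomorphism of adjointable operators, and $\iota_A(A)\cup\iota_X(X)$ generates $\cO_X$, so the remaining assertions follow.
\end{proof}

The next lemma is the rolling rule. It makes no assumption on the correspondences.

\begin{lemma}\label{lem:rolling}
Let $X$ and $Y$ be strong shift equivalent. There are operations $F$, from fixed points of $Y$ to fixed points of $X$, and $G$, in the opposite direction, that leave the coefficient algebra unchanged and have the following properties.
\begin{enumerate}
\item They preserve isomorphism and commute with tensoring on the right.
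\item $GF(K)\cong K$ and $FG(H)\cong H$ for all fixed points $K$ of $Y$ and $H$ of $X$.
\item If $K$ has a gauge action, then so does $F(K)$, for the same action on the coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
The properties are stable under composition, and an isomorphism of correspondences identifies their fixed points. So we may assume that $X=R\ox_BS$ and $Y=S\ox_AR$. If $v\colon S\ox R\ox K\to K$ is an isomorphism, then so is $\Id_R\ox v\colon(R\ox S)\ox(R\ox K)\to R\ox K$. We may therefore define
\[
F(K,v)=(R\ox_BK,\ \Id_R\ox v),\qquad G(H,u)=(S\ox_AH,\ \Id_S\ox u).
\]
For (i), tensor \eqref{eq:iso} on the left with $\Id_R$ or $\Id_S$, and use associativity. For (iii), tensor \eqref{eq:gauge} on the left with $\Id_R$. For (ii), we have $GF(K,v)=(Y\ox_BK,\Id_Y\ox v)$, and $v$ itself is an isomorphism from this fixed point to $(K,v)$: condition \eqref{eq:iso} reads
\[
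v\circ(\Id_Y\ox v)=v\circ(\Id_Y\ox v).
\]
In the same way, $u$ is an isomorphism $FG(H,u)\to(H,u)$.
\end{proof}

\begin{thm}[{\cite[Theorem~3.14]{MPT}, \cite[Theorem~3.5]{BMR}}]\label{thm:sse}
Let ${}_AX_A$ and ${}_BY_B$ be regular correspondences that are strong shift equivalent through arbitrary intermediate correspondences. Then $\cO_X$ and $\cO_Y$ are gauge-equivariantly Morita equivalent.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:fixed}, the identity correspondences $\cO_X$ and $\cO_Y$ are fixed points of $X$ and $Y$. Take $F$ and $G$ from Lemma~\ref{lem:rolling}, and put $M=F(\cO_Y)$ and $N=G(\cO_X)$. By Lemma~\ref{lem:fixed} again, these are nondegenerate $\cO_X$--$\cO_Y$- and $\cO_Y$--$\cO_X$-correspondences, and
\[
M\ox_{\cO_Y}N\cong F(\cO_Y\ox_{\cO_Y}N)\cong F(N)=FG(\cO_X)\cong\cO_X
\]
as fixed points, hence as $\cO_X$--$\cO_X$-correspondences. Symmetrically, $N\ox_{\cO_X}M\cong\cO_Y$. So $M$ is an imprimitivity bimodule by Lemma~\ref{lem:invertible}. Finally, $\gamma^Y$ is a gauge action on the fixed point $\cO_Y$. Therefore $M$ has a gauge action, that is, a $\gamma^Y$-action satisfying \eqref{eq:equivariant}.
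\end{proof}

\begin{rmk}
If the chain is given by $(R_1,S_1),\dots,(R_n,S_n)$, then $M=R_1\ox\cdots\ox R_n\ox_B\cO_Y$, with circle action $\Id\ox\gamma^Y$. Nondegeneracy of $X$ and $Y$, which is assumed in \cite[Theorem~3.5]{BMR}, was not used. Regularity of $X$ and $Y$ was used only through Lemma~\ref{lem:fixed}, and the examples in \cite{MPT} show that it cannot be dropped.
\end{rmk}

\section{In-splits}\label{sec:insplit}

Here the correspondences need not be regular and we want an isomorphism, so we compare covariant representations directly.

\subsection{In-splits of correspondences}

\begin{defn}[{\cite[Definition~4.18]{BMR}}]
Let ${}_AX_A$ be nondegenerate, with left action $\phi$. An \emph{in-split} $(\alpha,B,\psi)$ of $X$ is a factorisation $\phi=\psi\circ\alpha$ into $*$-homomorphisms $\alpha\colon A\to B$ and $\psi\colon B\to\End_A(X)$, where $\alpha$ is injective and nondegenerate, maps $J_\phi$ into $J_\psi$, and induces an isomorphism $A/J_\phi\to B/J_\psi$. The \emph{in-split correspondence} is $Y=X\ox_\alpha B$, on which $b\in B$ acts on the left as $\psi(b)\ox\Id_B$.
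\end{defn}

Fix an in-split, and regard $A$ as a subalgebra of $B$ through $\alpha$. The conditions on the ideals become
\begin{equation}\label{eq:ideals}
A\cap J_\psi=J_\phi,\qquad A+J_\psi=B.
\end{equation}
Let $\beta$ be the inclusion $X\cong X\ox_AA\subseteq Y$, so that $\beta(x\cdot a)=x\ox a$. It preserves inner products, and satisfies $\beta(x)\cdot b=x\ox b$ and $(T\ox\Id_B)\beta(x)=\beta(Tx)$. Evaluating on elementary tensors gives
\begin{equation}\label{eq:rankone}
\Theta_{\beta(x),\beta(y)}=\Theta_{x,y}\ox\Id_B.
\end{equation}

\begin{lemma}\label{lem:ideal}
The covariance ideal of $Y$ is $J_\psi$.
\end{lemma}

\begin{proof}
The $*$-homomorphism $T\mapsto T\ox\Id_B$ is injective, hence isometric. It therefore suffices to show that $T$ is compact if and only if $T\ox\Id_B$ is. One direction follows from \eqref{eq:rankone}. For the other, let $(e_\lambda)$ be an approximate identity for $\End_A^0(X)$. The bounded net $e_\lambda\ox\Id_B$ tends pointwise to the identity of $Y$. So if $T\ox\Id_B$ is compact, then $\|e_\lambda T-T\|=\|(e_\lambda\ox\Id_B)(T\ox\Id_B)-T\ox\Id_B\|\to0$, and $T$ is compact.
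\end{proof}

\begin{lemma}\label{lem:restriction}
For every $C^*$-algebra $C$, restriction $(\rho,\tau)\mapsto(\rho|_A,\tau\circ\beta)$ is a bijection from the covariant representations of $Y$ in $C$ to those of $X$.
\end{lemma}

\begin{proof}
Any representation $(\rho,\tau)$ of $Y$ restricts to a representation $(\pi,t)$ of $X$, and $t^{(1)}(T)=\tau^{(1)}(T\ox\Id_B)$ by \eqref{eq:rankone}. By Lemma~\ref{lem:ideal}, $(\rho,\tau)$ is therefore covariant if and only if
\begin{equation}\label{eq:criterion}
\rho(j)=t^{(1)}(\psi(j))\qquad\text{for all }j\in J_\psi.
\end{equation}
In that case $(\pi,t)$ is covariant, since $J_\phi\subseteq J_\psi$, and
\begin{equation}\label{eq:extension}
\rho(a+j)=\pi(a)+t^{(1)}(\psi(j)),\qquad\tau(x\ox b)=t(x)\rho(b)
\end{equation}
for $a\in A$, $j\in J_\psi$, $x\in X$, and $b\in B$. As $A+J_\psi=B$, restriction is injective.

Now let $(\pi,t)$ be any covariant representation of $X$, and read \eqref{eq:extension} as a definition. The $*$-homomorphisms $\pi$ on $A$ and $t^{(1)}\circ\psi$ on $J_\psi$ agree on $A\cap J_\psi=J_\phi$, by covariance. So $\rho$ is a well-defined $*$-preserving linear map on $B$. By \eqref{eq:t1},
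\[
\rho(a)\rho(j)=\rho(aj)\qquad\text{and}\qquad\rho(b)t(x)=t(\psi(b)x).
\]
The first identity and its adjoint show that $\rho$ is multiplicative. Then
\[
(t(x)\rho(b))^*\,t(x')\rho(b')=\rho(b^*(x\mid x')_Ab')=\rho((x\ox b\mid x'\ox b')_B),
\]
so $\tau$ is well defined and contractive on $Y$, and the second identity shows that $(\rho,\tau)$ is a representation. It restricts to $(\pi,t)$, because $\tau(\beta(x\cdot a))=t(x)\pi(a)=t(x\cdot a)$. It satisfies \eqref{eq:criterion} by construction.
\end{proof}

\begin{thm}[{\cite[Theorem~4.24]{BMR}}]\label{thm:insplit}
Let $(\alpha,B,\psi)$ be an in-split of ${}_AX_A$, and let $Y=X\ox_\alpha B$. There is a gauge-equivariant $*$-isomorphism $\Phi\colon\cO_X\to\cO_Y$ with $\Phi\circ\iota_A=\iota_B\circ\alpha$ and $\Phi\circ\iota_X=\iota_Y\circ\beta$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:restriction}, the restriction of $(\iota_B,\iota_Y)$ induces a $*$-homomorphism $\Phi\colon\cO_X\to\cO_Y$ with the stated values, and the extension of $(\iota_A,\iota_X)$ induces $\Psi\colon\cO_Y\to\cO_X$. The map $\Psi\Phi$ fixes the generators of $\cO_X$, so it is the identity. The covariant representations $(\Phi\Psi\iota_B,\Phi\Psi\iota_Y)$ and $(\iota_B,\iota_Y)$ have the same restriction, so they are equal, and $\Phi\Psi$ is the identity. Gauge-equivariance holds on generators.
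\end{proof}

\begin{rmk}
By \eqref{eq:rankone}, the map induced by $\beta$ on compact operators is $T\mapsto T\ox\Id_B$, and this sends $\phi(a)$ to $\phi_Y(\alpha(a))$ for $a\in J_\phi$. So $(\alpha,\beta)$ is a covariant correspondence morphism in the sense of \cite{BMR}, and $\Phi$ is the map denoted there by $\alpha\times\beta$.
\end{rmk}

\subsection{Topological graphs and their diagonals}

A \emph{topological graph} $E$ consists of locally compact Hausdorff spaces $E^0$ and $E^1$, a continuous map $r\colon E^1\to E^0$, and a local homeomorphism $s\colon E^1\to E^0$. Its correspondence $X(E)$ over $A=C_0(E^0)$ is the completion of $C_c(E^1)$, where
\[
(a\cdot x\cdot a')(e)=a(r(e))x(e)a'(s(e)),\qquad(x\mid y)_A(v)=\sum_{s(e)=v}\ol{x(e)}y(e).
\]
Let $E^k\subseteq(E^1)^k$ be the closed set of paths $e_1\cdots e_k$ with $s(e_i)=r(e_{i+1})$, and put $s(e_1\cdots e_k)=s(e_k)$. We use three basic facts from \cite[Section~1]{KatGraph}.
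\begin{enumerate}
\item The formula $(x_1\ox\cdots\ox x_k)(e_1\cdots e_k)=\prod_ix_i(e_i)$ identifies $X(E)^{\ox k}$ with the analogous completion of $C_c(E^k)$.
\item Multiplication by $f\in C_b(E^k)$ is an adjointable operator $m_f$ of norm $\|f\|_\infty$, which is compact exactly when $f\in C_0(E^k)$.
\item Let $\psi\colon E^1\to W$ be a continuous map into a locally compact Hausdorff space. Call a point of $W$ \emph{$\psi$-singular} unless it has a neighbourhood that lies in $\ol{\psi(E^1)}$ and has compact preimage. The covariance ideal of the left action $\psi^*\colon b\mapsto m_{b\circ\psi}$ of $C_0(W)$ consists of the functions vanishing at all $\psi$-singular points.
\end{enumerate}

\begin{defn}[{\cite[Definition~4.3]{BMR}}]
An \emph{in-split} $I=(\alpha,E_I^0,\psi)$ of $E$ is a factorisation $r=\alpha\circ\psi$ into continuous maps through a locally compact Hausdorff space $E_I^0$, where $\alpha\colon E^0_I\to E^0$ is a proper surjection that maps the $\psi$-singular set homeomorphically onto the $r$-singular set. The \emph{in-split graph} $E_I$ has vertex space $E_I^0$ and
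\[
E_I^1=\{(e,v)\in E^1\times E_I^0: s(e)=\alpha(v)\},\qquad r_I(e,v)=\psi(e),\qquad s_I(e,v)=v.
\]
\end{defn}

The map $s_I$ is a pullback of $s$, so it is a local homeomorphism. Put $B=C_0(E_I^0)$ and $\alpha^*(a)=a\circ\alpha$.

\begin{lemma}[{cf.\ \cite[Proposition~4.21]{BMR}}]\label{lem:graph}
The triple $(\alpha^*,B,\psi^*)$ is an in-split of $X(E)$, and the formula $(x\ox b)(e,v)=x(e)b(v)$ identifies its in-split correspondence with $X(E_I)$.
\end{lemma}

\begin{proof}
As $\alpha$ is a proper surjection, $\alpha^*$ is injective and nondegenerate. By (iii), the quotients by the covariance ideals are the algebras of $C_0$-functions on the two singular sets, which $\alpha$ identifies. This proves the first assertion.

The formula respects the module actions, and it preserves inner products because $s_I^{-1}(v)=s^{-1}(\alpha(v))\times\{v\}$. For surjectivity, a finite partition of unity reduces us to $\eta\in C_c(E_I^1)$ supported in $\widetilde V=\{(e,v)\in E_I^1:e\in V\}$, where $V\subseteq E^1$ is open and $s|_V$ is injective. Since $s_I$ maps $\widetilde V$ homeomorphically onto an open set, $\eta=b\circ s_I$ on $\widetilde V$ for some $b\in C_c(E_I^0)$. Choose $x\in C_c(V)$ with $x(e)=1$ whenever $(e,v)\in\supp\eta$. Then $\eta=x\ox b$.
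\end{proof}

Write $(\pi,t)$ for the universal covariant representation of $X(E)$. Put $t^0=\pi$ and $t^k(x_1\ox\cdots\ox x_k)=t(x_1)\cdots t(x_k)$. Then $(\pi,t^k)$ represents $X(E)^{\ox k}$, and we write $t^{(k)}$ for the induced map on compact operators. Let $\cC_E^k$ be the set of nonnegative $y\in C_c(E^k)$ such that $s$ is injective on $\supp y$, where $s$ is the identity on $E^0$. The \emph{diagonal} of \cite[Definition~4.30]{BMR} is
\[
\cD_E=\ol{\linspan}\{t^k(y)t^k(y)^*: k\ge0,\ y\in\cC_E^k\}.
\]
For $y\in\cC_E^k$ we have $\Theta_{y,y}=m_{y^2}$, and the squares $y^2$ span $C_c(E^k)$ by a finite partition of unity. Hence
\begin{equation}\label{eq:diagonal}
\cD_E=\ol{\linspan}\{t^{(k)}(m_f):k\ge0,\ f\in C_0(E^k)\},
\end{equation}
where the terms with $k=0$ make up $\pi(A)$. The next lemma describes $\cD_E$ using only vertices and edges.

\begin{lemma}\label{lem:minimal}
Let $\cC\subseteq\cC_E^1$ be a set whose squares span a dense subspace of $C_0(E^1)$. Then $\cD_E$ is the smallest closed subspace of $\cO_{X(E)}$ that contains $\pi(A)$ and is invariant under $d\mapsto t(x)dt(x)^*$ for all $x\in\cC$.
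\end{lemma}

\begin{proof}
If $x\in\cC^1_E$ and $y\in\cC_E^k$, then $x\ox y\in\cC_E^{k+1}$. So $\cD_E$ is such a subspace. Any other contains $t(x)t(x)^*=\lim_\lambda t(x)\pi(e_\lambda)t(x)^*$ for $x\in\cC$, where $(e_\lambda)$ is an approximate identity for $A$. By invariance it contains $t^k(y)t^k(y)^*=t^{(k)}(m_{y^2})$ for every $y=x_1\ox\cdots\ox x_k$ with $x_i\in\cC$. The products $\prod_ix_i(e_i)^2$ span a dense subspace of $C_0((E^1)^k)$, so their restrictions $y^2$ span a dense subspace of $C_0(E^k)$. Now apply \eqref{eq:diagonal}.
\end{proof}

\begin{prop}[{\cite[Proposition~4.33]{BMR}}]
Let $I$ be an in-split of a topological graph $E$. The gauge-equivariant $*$-isomorphism $\Phi\colon\cO_{X(E)}\to\cO_{X(E_I)}$ given by Theorem~\ref{thm:insplit} and Lemma~\ref{lem:graph} maps $\cD_E$ onto $\cD_{E_I}$.
\end{prop}

\begin{proof}
Identify the two algebras through $\Phi$, so that the universal covariant representation $(\rho,\tau)$ of $X(E_I)$ is given by \eqref{eq:extension}.

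For $x\in\cC_E^1$, the function $\beta(x)\colon(e,v)\mapsto x(e)$ lies in $\cC^1_{E_I}$, its support being compact because $\alpha$ is proper. So $\cD_{E_I}$ is invariant under conjugation by $t(x)=\tau(\beta(x))$. It also contains $\pi(A)$, and Lemma~\ref{lem:minimal} gives $\cD_E\subseteq\cD_{E_I}$.

For $j\in J_{\psi^*}$, the operator $m_{j\circ\psi}$ is compact, so $j\circ\psi\in C_0(E^1)$ and $\rho(j)=t^{(1)}(m_{j\circ\psi})\in\cD_E$. By \eqref{eq:ideals}, $\rho(B)\subseteq\cD_E$. Now let $0\le b\in B$. For $k\ge1$ and $y\in\cC_E^k$ we have $\rho(b)t^k(y)=t^k(y')$, where $y'(e_1\cdots e_k)=b(\psi(e_1))y(e_1\cdots e_k)$ again lies in $\cC_E^k$. Together with $\rho(b)\pi(A)\rho(b)\subseteq\rho(B)$, this gives $\rho(b)\cD_E\rho(b)\subseteq\cD_E$. Thus $\cD_E$ is invariant under conjugation by $\tau(x\ox b)=t(x)\rho(b)$ for all $x\in\cC^1_E$ and $b\ge0$. These functions $x\ox b$ lie in $\cC^1_{E_I}$, and their squares span a dense subspace of $C_0(E_I^1)$ because $E_I^1$ is closed in $E^1\times E_I^0$. Lemma~\ref{lem:minimal}, applied to $E_I$, gives $\cD_{E_I}\subseteq\cD_E$.
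\end{proof}

\end{document}
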